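\documentclass[aps,prc,preprint,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Path integrals, quantum fields and optimal convergence of the discrete Weyl representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real-time evolution of a quartic scalar field theory with $F$ modes is approximated by a finite sum over paths, weighted by a complex probability, with $M$ field values per mode and $N$ time steps. An error bound that holds jointly in $M$ and $N$ is proved. For all states with energy at most $E$ above the vacuum, accuracy $\delta$ at time $t$ is reached with $M=O(E^{3/4}+\log[F(1+|t|)/\delta])$. Neither weak coupling nor a spectral gap is assumed. Lower bounds show that no choice of grid spacing improves the dependence on $E$, $F$ or $\delta$. The optimal error $e^{-\Theta(M)}$ is attained with field spacing proportional to $M^{-2/3}$, while Schwinger's symmetric spacing gives $e^{-\Theta(M^{3/4})}$. A second bound covers states of finite energy density in up to three space dimensions. Both bounds allow quartic couplings between different modes, which occur in the wavelet representation. For the usual lattice theory in $d\le3$ dimensions the known $t^4$ bound on the growth of the local energy is lowered to $t^d$.
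\end{abstract}

\maketitle

\section{Introduction}

The real-time dynamics of quantum fields is one of the problems for which quantum computers are expected to be useful. A register of qubits has finitely many independent states, while a single mode of a scalar field has infinitely many. The field amplitudes must therefore be replaced by a finite set of values, and time evolution is usually replaced by a finite product of elementary steps. The number of values that are kept determines the size of the register.

Polyzou \cite{polyzou} gave these two replacements a path integral form. Each mode is represented in Schwinger's discrete Weyl algebra \cite{schwinger}, and the evolved state becomes an average over discrete paths with respect to a complex probability in the sense of \cite{muldowney,nathanson}. The construction is exactly unitary. It was illustrated with two modes of a $\phi^4$ theory in a wavelet basis \cite{bulut}, but its error was not estimated.

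Convergence of Schwinger's finite systems for a fixed number of degrees of freedom was proved by Digernes, Varadarajan and Varadhan \cite{dvv}. For fields, Jordan, Lee and Preskill \cite{jlp} used the total energy to obtain cutoffs that are polynomial in the volume and the inverse error; see \cite{yang} for a recent refinement. Sampling arguments and numerical studies \cite{klco,macridin} indicated much faster convergence, and showed that the ratio of the field and momentum cutoffs should be tuned. Tong et al.\ \cite{tong} proved polylogarithmic cutoffs for a class of models that excludes $\phi^4$ theory. Ground states of gapped $\phi^4$ models were treated in \cite{kim}, and low-energy states of $U(1)$ gauge theory by Fang and Tong \cite{fang}.

The closest results are those of Lemm and Siebert \cite{lemm} and of Shang, Kim and Kuwahara \cite{shang}. They prove that lattice $\phi^4$ dynamics can be truncated in an oscillator basis, with a cutoff that is polynomial in time and polylogarithmic in the volume and inverse error. Their bounds on the local energy grow like $t^4$. For ground states, Ref.~\cite{shang} bounds the $s$-th moment of the on-site energy by $(Cs^4)^s$, which corresponds to an energy cutoff of order $\log^4(1/\delta)$. Both papers assume that different modes are coupled bilinearly, so that the energy current scales as the $3/4$ power of the local energy. The wavelet Hamiltonian has quartic couplings between modes. The power is then $5/4$ and those arguments do not apply.

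This paper proves three results for a class of Hamiltonians that contains both the lattice and the wavelet theories. First, $O(E^{3/4}+\log[F(1+|t|)/\delta])$ values per mode suffice for every state, stationary or not, with energy at most $E$ above the vacuum. The underlying estimate replaces the moment bound $(Cs^4)^s$ by $(Cs^{4/3})^s$. Second, initial states of bounded occupation are treated in $d\le3$ dimensions. The result covers quartic couplings, and for bilinear couplings it replaces $t^4$ by $t^d$. Third, the first result is optimal among discrete Weyl grids, whereas the symmetric grid of \cite{polyzou} needs of order $\log^{4/3}(1/\delta)$ values. The spatial resolution is held fixed throughout and the volume is arbitrary.

Section \ref{sec:weyl} defines the path sum and section \ref{sec:results} states the results. Sections \ref{sec:low} and \ref{sec:density} bound the field modes along the exact evolution, and section \ref{sec:limit} converts these bounds into error estimates. Lower bounds are derived in section \ref{sec:lower}, and qubits and gates are counted in section \ref{sec:qubits}. Three supporting calculations are given in the appendices.

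\section{Complex probabilities in the discrete Weyl representation}
\label{sec:weyl}

The modes are labeled by a set of $F$ points $n\in\mathbb Z^d$, with $[\Phi_m,\Pi_n]=i\delta_{mn}$ on $L^2(\mathbb R^F)$. The Hamiltonian is
\beq
H=T+W,\qquad T=\tfrac12\sum_n\Pi_n^2,\qquad W=W(\Phi).
\eeq

Fix $M\ge2$ and a field spacing $\epsilon>0$. Let $\eta=2\pi/(M\epsilon)$ and $I_M=\mathbb Z\cap(-M/2,M/2]$. One mode is represented on $\mathbb C^M$ by
\beq
\tilde\Phi|j\rangle=j\epsilon|j\rangle,\qquad
\tilde\Pi|\bar k\rangle=k\eta|\bar k\rangle,\qquad
\langle j|\bar k\rangle=\frac{e^{2\pi ijk/M}}{\sqrt M},\qquad j,k\in I_M .
\eeq
The operators $e^{i\eta\tilde\Phi}$ and $e^{i\epsilon\tilde\Pi}$ form Schwinger's complementary pair for every $\epsilon$, because the algebra only fixes the product $\epsilon\eta$. The field and momentum cutoffs are $X=M\epsilon/2$ and $P=\pi/\epsilon$. A quartic oscillator of energy $E$ reaches fields of order $E^{1/4}$ and momenta of order $E^{1/2}$, so the relevant measure of the size of the grid is
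\beq
\kappa=\min(X,\sqrt P).
\eeq
Two grids will be used:
\begin{align}
\text{symmetric:}&\qquad \epsilon=\sqrt{2\pi/M},& \kappa&=(\pi M/2)^{1/4},\label{sym}\\
\text{adapted:}&\qquad \epsilon=2M^{-2/3},& \kappa&=M^{1/3}.\label{ada}
\end{align}
Both satisfy $\kappa\ge1$ and $X^4+P^2\le4\kappa^8$.

Let $\tilde T=\frac12\sum_n\tilde\Pi_n^2$ and $\tilde W=W(\tilde\Phi)$. For configurations $\phi,\phi'\in(\epsilon I_M)^F$ define ${\cal P}(\phi';\phi)=\langle\phi'|e^{-i\tau\tilde T}|\phi\rangle$. Since $\tilde T$ annihilates the constant vector, $\sum_\phi{\cal P}(\phi';\phi)=1$. Products of these factors are the complex probabilities of \cite{polyzou}, and the discrete path integral is
\beq
\langle\phi^{(N)}|(e^{-i\tau\tilde T}e^{-i\tau\tilde W})^N|\chi\rangle
=\sum_{\phi^{(0)},\dots,\phi^{(N-1)}}\;\prod_{j=0}^{N-1}
\Big[{\cal P}(\phi^{(j+1)};\phi^{(j)})\,e^{-i\tau W(\phi^{(j)})}\Big]\chi(\phi^{(0)}).
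\label{path}
\eeq
More generally, let
\beq
S(\tau)=\prod_{j=1}^Ke^{-ia_j\tau T}e^{-ib_j\tau W},\qquad a_j,b_j\in\mathbb R,
\eeq
be a product formula of order $p\ge1$. This means that it agrees with $e^{-i\tau(T+W)}$ through order $\tau^p$ as a formal series in two non-commuting variables. Such formulas exist for every $p$ \cite{suzuki}. Write $\tilde S(\tau)$ for the same product with $\tilde T$ and $\tilde W$. Then $\tilde S(\tau)^N$ is a path sum of the form (\ref{path}) with $KN$ slices. Equation (\ref{path}) itself has $p=1$.

Discrete and continuous states are compared by band-limited interpolation,
\beq
(J|j\rangle)(\phi)=e_j(\phi):=\frac1{\sqrt\epsilon}\,\frac{\sin\pi(\phi/\epsilon-j)}{\pi(\phi/\epsilon-j)} .
\eeq
The functions $e_j$, $j\in\mathbb Z$, are an orthonormal basis of the subspace $|\Pi|\le P$. Thus $J$ is an isometry and $R=J^\dagger$ is a contraction. The same symbols denote their tensor products over the modes. The error of the path integral for a unit vector $\psi$ is
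\beq
\Delta=\big\|J\,\tilde S(t/N)^NR\,\psi-\psi(t)\big\|,\qquad\psi(t)=e^{-iHt}\psi .
\label{error}
\eeq

\section{Field Hamiltonians and error bounds}
\label{sec:results}

The potential is a real polynomial $W(\phi)=\sum_{1\le|\alpha|\le4}c_\alpha\phi^\alpha$ with two properties. Distances in $\mathbb Z^d$ are measured in the maximum norm.
\begin{itemize}
\item[1.] {\it Locality.} $|c_\alpha|\le g$, and $c_\alpha=0$ unless the modes occurring in $\phi^\alpha$ are within a distance $\ell\ge1$ of each other.
\item[2.] {\it Stability.} The homogeneous quartic part satisfies $W_4(\phi)\ge\lambda_0\sum_n\phi_n^4$ with $\lambda_0>0$.
\end{itemize}
The coupling is called {\it bilinear} if every monomial involving more than one mode has the form $\phi_m\phi_n$. Lattice $\phi^4$ theory is of this type, for either sign of the mass term. Appendix \ref{app:wavelet} shows that the wavelet Hamiltonian has properties 1 and 2.

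Two classes of initial states are considered. The first is the spectral subspace ${\cal H}_E$ on which $H\le E_0+E$, where $E_0$ is the energy of the ground state $\Omega$. This is the natural class for scattering at bounded energy. For the second, fix a Gaussian of any center and width, and let $N_n$ be the number operator of mode $n$ that has this Gaussian as its vacuum. For an integer $\nu\ge1$, let ${\cal K}_\nu$ be the subspace on which $N_n<\nu$ for every $n$. These states may be entangled, and their energy above the vacuum is typically proportional to $F$. This is the class used for simulation in \cite{tong,lemm}. The initial field state of \cite{polyzou} has $\nu=1$.

In what follows $c$ and $C$ are positive constants that may change from line to line. They depend only on $d,\ell,g,\lambda_0$, the product formula and the reference Gaussian.

\head{Theorem 1.} {\it Use either grid (\ref{sym}) or (\ref{ada}). Let $\psi\in{\cal H}_E$ be a unit vector, ${\cal E}=1+E$ and $\beta=3$. If $\kappa^4\ge C{\cal E}$, then for all real $t$ and all $N\ge1$,}
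\beq
\Delta\le CF\Big[(1+|t|)\,e^{-c\kappa^\beta}+|t|\,{\cal E}^{1+p/4}\,|t/N|^p\Big].
\label{main}
\eeq

\head{Theorem 2.} {\it Let $d\le3$ and let $\psi\in{\cal K}_\nu$ be a unit vector. If $\kappa^4\ge C{\cal E}$, then (\ref{main}) holds on either grid with $\beta=2$ and}
\beq
{\cal E}=\begin{cases}
\big[\nu^2(1+|t|)^d\big]^{4/(4-d)}&\text{in general},\\[2pt]
\nu^2\big(1+|t|/\sqrt\nu\big)^d&\text{for bilinear coupling}.
\end{cases}
\label{scale}
\eeq

The first term of (\ref{main}) does not contain $N$ and the second does not contain $M$. The path sum therefore converges however $M$ and $N$ tend to infinity. For $0<\delta\le1/2$ put ${\cal L}=\log[F(1+|t|)/\delta]$. On the adapted grid $\Delta\le\delta$ as soon as
\beq
M\ge C\big({\cal E}^{3/4}+{\cal L}^{3/\beta}\big),\qquad
N\ge C|t|\,{\cal E}^{1/4}\big(F|t|{\cal E}/\delta\big)^{1/p}.
\label{choice}
\eeq

\head{Theorem 3.} {\it The following hold for all $t$ and $N$.
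\begin{itemize}
\item[(a)] For $\psi=\Omega$ and any spacing $\epsilon>0$, $\Delta\ge ce^{-CM}$. On the symmetric grid, $\Delta\ge ce^{-CM^{3/4}}$.
\item[(b)] If, for some spacing, $\Delta\le1/2$ for all unit vectors in ${\cal H}_E$, then $M\ge cE^{3/4}$.
\item[(c)] If $W=\lambda_0\sum_n\phi_n^4$ and, for some spacing, $\Delta\le\delta\le1/2$ for $\psi=\Omega$, then $M\ge c\log(F/\delta)-C$.
\end{itemize}}

For times bounded by a fixed power of $F/\delta$, Theorems 1 and 3 determine the number of field values needed for this class of Hamiltonians up to a constant factor:
\beq
M=\Theta\big(E^{3/4}+\log(F/\delta)\big).
\label{theta}
\eeq

\section{Field modes in states of bounded energy}
\label{sec:low}

A {\it word} is a product of the letters $\Phi_n$ and $\Pi_n$, taken in any order and from any modes. Its {\it weight} $|A|$ counts 1 for each $\Phi$ and 2 for each $\Pi$. The same weights appear in the one-site estimates of \cite{lemm,shang}. The {\it size} of a linear combination of words is the sum of the absolute values of its coefficients. For $\rho\ge1$, a unit vector $\xi$ in the Schwartz space ${\cal S}$ is called {\it $(\rho,w)$-localized} if
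\beq
\|A\xi\|\le\rho^{|A|}\qquad\text{for all words with }|A|\le w .
\eeq
This section and the next show that, under the hypotheses of either theorem,
\beq
\psi(s)\ \text{is}\ \big(C({\cal E}^{1/4}+w^{1/\beta}),\,w\big)\text{-localized for all $w\ge1$ and $|s|\le|t|$.}
\label{loc}
\eeq

The basic estimate is stated for rescaled letters, which are needed in section \ref{sec:density}. Let $0<u_n\le1$, and set
\beq
\hat\Phi_n=u_n\Phi_n,\qquad\hat\Pi_n=u_n^2\Pi_n,\qquad Q=\tfrac12\sum_n\hat\Pi_n^2+V(\Phi),
\label{Q}
\eeq
where $V$ is a real quartic polynomial whose quartic part is positive definite. Such an operator is essentially self-adjoint on ${\cal S}$, has discrete spectrum, and has eigenfunctions in ${\cal S}$ \cite{rs}.

\head{Lemma 1.} {\it Suppose that $Q\ge1$ and that
\begin{itemize}
\item[(i)] $\hat\Pi_n^2+\hat\Phi_n^4\le C_0Q$ as quadratic forms, for every $n$;
\item[(ii)] the commutator of $Q$ with a rescaled letter is a combination, of size at most $C_0$, of words in the rescaled letters whose weight exceeds that of the letter by at most one.
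\end{itemize}
Then, with $C$ depending only on $C_0$, every word in the rescaled letters with $|A|\le w$ satisfies}
\beq
\|A\,\one(Q\le E)\|\le\big[C(E^{1/4}+w^{1/3})\big]^{|A|},\qquad E\ge1 .
\label{word}
\eeq

{\it Proof.} Let $\rho=C(E^{1/4}+w^{1/3})$ and use induction on $v=|A|$. Let $\xi$ be a unit vector in the range of $\one(Q\le E)$. The case $v=0$ is trivial. For $v=1$, $\|\hat\Phi_n\xi\|^2\le\|\hat\Phi_n^2\xi\|\le(C_0E)^{1/2}$.

For $v\ge2$ write $A=BA'+A''$, where $B$ is $\hat\Pi_n$ or $\hat\Phi_m\hat\Phi_n$ and $|A'|=v-2$. The term $A''$ occurs only if $A$ begins with $\hat\Phi_n\hat\Pi_n$, whose order has to be reversed. It is then $iu_n^3$ times a word of weight $v-3$, so $\|A''\xi\|\le\rho^{v-3}\le\rho^v/2$.

By (i), $B^\dagger B\le C_0Q$. By (ii), $[Q,A']$ has size at most $C_0w$ and weight at most $v-1$. The vector $Q\xi$ lies in the same spectral subspace as $\xi$ and has norm at most $E$. The induction hypothesis therefore gives
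\[
\|BA'\xi\|^2\le C_0\|A'\xi\|\big(\|A'Q\xi\|+\|[Q,A']\xi\|\big)
\le\rho^{2v}\Big(\frac{C_0E}{\rho^4}+\frac{C_0^2w}{\rho^3}\Big).
\]
For large $C$ this is at most $\rho^{2v}/4$, which completes the induction. $\square$

For a fixed number of variables, the exponent $1/3$ expresses the known Gelfand--Shilov regularity of anharmonic eigenfunctions \cite{cgr}. What is needed here is that $C$ does not depend on $F$.

Applying (\ref{word}) on dyadic spectral intervals shows that every word is bounded relative to a power of $Q$. Hence ${\cal S}$ is the common domain of the powers of $Q$, eigenfunction expansions of its elements converge in ${\cal S}$, and bounded functions of $Q$ preserve ${\cal S}$. This justifies the commutators and time derivatives used below.

The next step is to verify (i) for $Q=H-E_0+1$. This is not immediate, because $E_0$ is of order $F$. The proof compares vacuum energies locally, as is done for gauge links in \cite{fang}. The neighboring fields are now unbounded, and they are removed by Widman's hole-filling iteration \cite{widman}.

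\head{Lemma 2.} {\it For every $n$, $\ \Pi_n^2+\Phi_n^4\le C(H-E_0+1)$.}

{\it Proof.} Brackets denote expectations in a unit vector $\xi\in{\cal S}$. Let
\[
\Sigma(r)=\sum_{|m-n|\le r}\langle\Pi_m^2+\Phi_m^4\rangle .
\]
Let ${\cal B}$ be the set of modes with $|m-n|\le r+\ell$, and let $H_{\cal B}$ be the sum of the terms of $H$ that involve a mode in ${\cal B}$. Form a density matrix $\sigma$ by tracing out the modes in ${\cal B}$ and replacing them by standard Gaussians. The expectation of $H-H_{\cal B}$ is unchanged and $\operatorname{tr}\sigma H\ge E_0$, so
\beq
\langle H_{\cal B}\rangle\le\langle H-E_0\rangle+\operatorname{tr}\sigma H_{\cal B}.
\label{trial}
\eeq
A monomial that meets both ${\cal B}$ and its complement involves only modes with $r<|m-n|\le r+2\ell$. Every monomial is bounded in absolute value by $1+\sum\phi_m^4$, summed over its own modes. By stability, the monomials lying inside ${\cal B}$ add up to at least $\frac12\lambda_0\sum_{\cal B}\phi_m^4-C|{\cal B}|$. Using these facts on both sides of (\ref{trial}) gives
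\[
\Sigma(r)\le C'\big[\langle H-E_0\rangle+(1+r)^d+\Sigma(r+2\ell)-\Sigma(r)\big].
\]
With $\vartheta=C'/(1+C')<1$ this becomes
\[
\Sigma(r)\le\vartheta\big[\Sigma(r+2\ell)+\langle H-E_0\rangle+(1+r)^d\big].
\]
Iterate from $r=0$. The remainder $\vartheta^j\Sigma(2j\ell)$ tends to zero because there are finitely many modes. The series $\sum_j\vartheta^j(1+2j\ell)^d$ converges, so $\Sigma(0)\le C\langle H-E_0+1\rangle$. $\square$

Condition (ii) holds because $[H,\Phi_n]=-i\Pi_n$ and $[H,\Pi_n]=i\partial_nW$. Lemma 1 thus applies with $u_n=1$ and $Q=H-E_0+1$. Since ${\cal H}_E$ is invariant under time evolution, (\ref{loc}) follows with ${\cal E}=1+E$ and $\beta=3$.

\section{Field modes in states of finite energy density}
\label{sec:density}

For $\psi\in{\cal K}_\nu$ the total energy is too large to be useful, and it is replaced by the energy near one mode. Local energy estimates with a restriction on the dimension are known for classical anharmonic crystals \cite{butta}. The quantum argument below uses a weight for which the energy current is controlled by the weighted energy itself.

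Let $d\le3$. Fix a mode $n_0$ and a length $L\ge1$, and put
\beq
u_n=\Big(1+\frac{|n-n_0|}L\Big)^{-1},\qquad
\omega_\alpha=(u^\alpha)^{4/|\alpha|},\qquad
V(\phi)=2\Lambda+\sum_\alpha c_\alpha\omega_\alpha\phi^\alpha .
\label{weights}
\eeq
Define $Q$ by (\ref{Q}) and let $q=Q/\Lambda$. Because $d\le3$, $\sum_nu_n^4\le CL^d$.

The quartic part of $V$ is $W_4(\hat\phi)$, where $\hat\phi_n=u_n\phi_n$. The inequality of arithmetic and geometric means bounds $\omega_\alpha|\phi^\alpha|$ by the sum of $u_n^4|\phi_n|^{|\alpha|}$ over the modes of the monomial. If $\Lambda\ge C_1L^d$ with a large constant $C_1$, it follows that $\sum_nu_n^4\le\Lambda$ and
\beq
\Lambda+\frac{\lambda_0}2\sum_n\hat\phi_n^4\le V\le2\Lambda+C\sum_nu_n^4(1+\phi_n^4).
\label{Vbounds}
\eeq
In particular $q\ge1$. The rate at which $q$ changes is governed by
\beq
\gamma=\Lambda^{1/4}/L\quad\text{in general},\qquad
\gamma=(L^d/\Lambda)^{1/4}/L\quad\text{for bilinear coupling}.
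\label{gamma}
\eeq

\head{Lemma 3.} {\it If $\Lambda\ge C_1L^d$, $\gamma\le1$ and $k$ is an integer with $1\le k\le\sqrt\Lambda$, then as forms on ${\cal S}$}
\beq
\pm i[H,q^{2k}]\le Ck\gamma\,q^{2k+2}.
\label{current}
\eeq

The proof is in appendix \ref{app:current}. It is also shown there that $Q$ satisfies the hypotheses of Lemma 1, uniformly in $n_0$, $L$ and $\Lambda$.

Let ${\cal E}$ be given by (\ref{scale}). For any $\Lambda\ge C_2{\cal E}$ choose
\beq
L=\Big(\frac{\Lambda}{C_1\nu^2}\Big)^{1/d},\qquad k=\big\lfloor\sqrt{\Lambda/C_1}\big\rfloor .
\eeq
In the general case $\gamma^d=C_1\nu^2\Lambda^{-(4-d)/4}$. In the bilinear case $\gamma\le1/(L\sqrt\nu)$. In both cases a large $C_2$ ensures that $L\ge1$, $k\ge1$, and $\gamma(1+|t|)$ is below any prescribed constant.

\head{The initial state.} Let ${\cal K}^{(j)}$ be spanned by the number states with $\sum_n\max(N_n-\nu,0)\le j$. The operator $Q$ maps ${\cal K}^{(j)}$ into ${\cal K}^{(j+4)}$. By (\ref{Vbounds}),
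\[
0\le Q\le2\Lambda+C\sum_nu_n^4(N_n+1)^2 .
\]
The compression of $Q$ to ${\cal K}^{(4k)}$ therefore has norm at most $2\Lambda+C(\nu^2L^d+k^2)$, which is at most $3\Lambda$ for large $C_1$. Since $\psi\in{\cal K}^{(0)}$, $Q^k\psi$ can be computed with this compression. Hence $\|q^k\psi\|\le3^k$.

\head{Time evolution.} The right side of (\ref{current}) has a higher power of $q$ than the left, so the moments do not obey a closed inequality. A bounded function of $q$ does. Put
\[
{\cal N}=(q/9)^{2k},\qquad G={\cal N}(1+{\cal N})^{-1}.
\]
Then $i[H,G]=(1+{\cal N})^{-1}\,i[H,{\cal N}]\,(1+{\cal N})^{-1}$. Since $q^2\le81(1+{\cal N})$, equation (\ref{current}) gives
\beq
\pm i[H,G]\le Ck\gamma\,G .
\eeq
Initially $\langle G\rangle\le9^{-k}$. Choose $C_2$ so that $C\gamma|t|\le1$. Gronwall's inequality gives $\langle G\rangle\le e^k9^{-k}\le e^{-k}$ for $|s|\le|t|$. Because $\one(q>9)\le2G$,
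\beq
\|\one(Q>9\Lambda)\psi(s)\|\le2e^{-c\sqrt\Lambda}\qquad\text{for all }\Lambda\ge C_2{\cal E}.
\label{tail}
\eeq

\head{Words on one mode.} Fix $w\ge1$ and let $\Lambda_j=4^jC_2({\cal E}+w^2)$ for $j\ge0$. Let $Q_j$ be the corresponding operators and $\psi_j=\one(Q_j\le9\Lambda_j)\psi(s)$. Let $A$ be a word in $\Phi_{n_0}$ and $\Pi_{n_0}$ of weight $v$, with $1\le v\le4w$. Since $u_{n_0}=1$, Lemma 1 applies to $A$ and $A^\dagger A$ for every $Q_j$. It gives $\|A\psi_0\|\le(C\Lambda_0^{1/4})^v$, and together with (\ref{tail}) it gives
\[
\|A(\psi_{j+1}-\psi_j)\|^2\le\|\psi_{j+1}-\psi_j\|\,\|A^\dagger A(\psi_{j+1}-\psi_j)\|
\le e^{-c2^jv}\big(C2^{j/2}\Lambda_0^{1/4}\big)^{2v}.
\]
The right side is at most $4^{-j}(C\Lambda_0^{1/4})^{2v}$. Since $\psi_j\to\psi(s)$ and $A$ is closable, summing over $j$ yields $\|A\psi(s)\|\le\rho^v$, with $\rho=C({\cal E}^{1/4}+w^{1/2})$.

\head{General words.} A word of weight at most $w$ is a product of nonempty words $A_n$ on distinct modes. The positive operators $A_n^\dagger A_n$ act on different tensor factors, so H\"older's inequality applies to their joint spectral measure. The integers $r_n=\lceil w/|A_n|\rceil$ satisfy $\sum1/r_n\le1$, and $(A_n^\dagger A_n)^{r_n}$ has weight at most $4w$. Therefore
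\[
\|A\psi(s)\|^2\le\prod_n\big\langle(A_n^\dagger A_n)^{r_n}\big\rangle^{1/r_n}\le\rho^{2|A|}.
\]
This proves (\ref{loc}) with $\beta=2$.

For bilinear coupling the local energy scale is ${\cal E}=\nu^{2-d/2}(\sqrt\nu+|t|)^d$. It never exceeds the scale $(\sqrt\nu+|t|)^4$ that follows from the moment bounds of \cite{lemm,shang}, and at fixed $\nu$ it grows like $|t|^d$.

\section{The continuum limit}
\label{sec:limit}

Theorems 1 and 2 are now derived from (\ref{loc}). The effect of the grid is contained in the following lemma, which is proved in appendix \ref{app:sampling}.

\head{Lemma 4.} {\it Let $r\ge8$ be an integer and let $\xi$ be $(\rho,2r+10)$-localized with $\rho\le\kappa/e$. On either grid,}
\beq
\|(1-JR)\xi\|+\|(\tilde TR-RT)\xi\|+\|(\tilde WR-RW)\xi\|\le CF\rho^8e^{-r}.
\eeq

Let $\tau=t/N\ne0$, and write the hypothesis on the grid as $\kappa\ge C_3{\cal E}^{1/4}$, with $C_3$ large. If $|\tau|{\cal E}^{1/4}>1/C_3$, the second term in the bracket of (\ref{main}) is at least $C_3^{-p-1}$. The bound then follows from $\Delta\le2$. It can therefore be assumed that
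\[
\kappa_\tau:=\min(\kappa,1/|\tau|)\ge C_3{\cal E}^{1/4}.
\]
Since $\tilde S(\tau)$ is unitary, a telescoping sum gives
\beq
\Delta\le\|(1-JR)\psi(t)\|+\sum_{j=0}^{N-1}\Big[\|(S(\tau)-e^{-i\tau H})\psi(j\tau)\|
+\|(\tilde S(\tau)R-RS(\tau))\psi(j\tau)\|\Big].
\label{telescope}
\eeq
Only the exact solution appears on the right. By (\ref{loc}), Lemma 4 applies to $\psi(t)$ with $\rho=\kappa/e$ and $r=\lfloor c\kappa^\beta\rfloor$. The first term is thus at most $CFe^{-c\kappa^\beta}$, which also settles the case $t=0$.

\head{The time step.} This part follows the usual commutator analysis of product formulas \cite{jahnke,childs}. Conjugation by one factor of $S$ is a polynomial substitution:
\beq
e^{isT}\Phi_ne^{-isT}=\Phi_n+s\Pi_n,\qquad e^{isW}\Pi_ne^{-isW}=\Pi_n-s\,\partial_nW .
\label{shear}
\eeq
It follows that $H(s):=iS(s)^{-1}S'(s)$ is a polynomial in $s$, of degree bounded in terms of $K$. The coefficient of $s^j$ has size at most $CF$ and weight at most $4+j$. The order condition says that $H(s)-H$ contains only powers $j\ge p$. Now
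\[
S(\tau)-e^{-i\tau H}=-i\int_0^\tau S(s)\,[H(s)-H]\,e^{-i(\tau-s)H}ds
\]
on ${\cal S}$. Using (\ref{loc}) with bounded $w$, and $|\tau|{\cal E}^{1/4}\le1$, gives
\beq
\|(S(\tau)-e^{-i\tau H})\psi(j\tau)\|\le CF\,{\cal E}^{1+p/4}|\tau|^{p+1}.
\label{step1}
\eeq

\head{The grid.} Suppose that $\xi$ is $(\rho,2w)$-localized, that $\rho|\tau|\le1$, and that $|s|\le|\tau|\max_j(|a_j|,|b_j|)$. Each substitution (\ref{shear}) at most doubles the weight of a word. It changes the bound $\rho$ for a letter $\Phi$ to $\rho+|s|\rho^2$, or the bound $\rho^2$ for a letter $\Pi$ to $\rho^2+C|s|\rho^3$. Hence $e^{-isT}\xi$ and $e^{-isW}\xi$ are $(C_4\rho,w)$-localized, with a constant $C_4\ge1$.

Take $r=\lfloor c\kappa_\tau^\beta\rfloor$. If $c$ is small and $C_3$ is large, then $r\ge8$, and by (\ref{loc}) the vector $\psi(j\tau)$ is $(C_4^{-2K}\kappa_\tau/e,\,4^K(2r+10))$-localized. Every vector that occurs while the $2K$ factors of $S(\tau)$ act on it is then $(\kappa_\tau/e,2r+10)$-localized. For each factor use
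\[
e^{-is\tilde T}R-Re^{-isT}=-i\int_0^se^{-i(s-s')\tilde T}(\tilde TR-RT)e^{-is'T}ds'
\]
or the same identity for $W$. Lemma 4 gives
\beq
\|(\tilde S(\tau)R-RS(\tau))\psi(j\tau)\|\le CF|\tau|e^{-c\kappa_\tau^\beta}
\le CF|\tau|\big(e^{-c\kappa^\beta}+|\tau|^p\big).
\label{step2}
\eeq
Inserting (\ref{step1}) and (\ref{step2}) in (\ref{telescope}) proves Theorems 1 and 2. $\square$

\section{Lower bounds on the number of field values}
\label{sec:lower}

The error $\Delta$ is at least the distance from $\psi(t)$ to the range of $J$. To bound this distance, two inequalities of Nazarov \cite{nazarov} are used. There is an absolute constant $C_*$ such that, for $f\in L^2(\mathbb R)$ and $a,P>0$,
\beq
\|f\|^2\le C_*e^{C_*aP}\big(\|\one(|\Phi|>a)f\|^2+\|\one(|\Pi|>P)f\|^2\big).
\label{naz1}
\eeq
Also, if $h$ is a trigonometric polynomial with $M$ terms and coefficients $h_j$, and ${\cal U}$ is a subset of the circle of normalized measure $\mu>0$, then
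\beq
\sum_j|h_j|\le(C_*/\mu)^{M-1}\sup_{\cal U}|h| .
\label{naz2}
\eeq
By Chebyshev's inequality, a half circle ${\cal V}$ contains a set of measure at least $1/4$ on which $|h|\le2\|h\|_{L^2({\cal V})}$. So (\ref{naz2}) implies
\beq
\|h\|_{L^2({\cal V})}\ge e^{-C_5M}\|h\|_{L^2}
\label{naz3}
\eeq
with an absolute constant $C_5$. Summing squares over components extends (\ref{naz1}) and (\ref{naz3}) to functions with values in the Hilbert space of the other modes.

\head{Proof of Theorem 3(a).} Apply (\ref{loc}) to powers of $\Phi_n$ and $\Pi_n$ in the state $\Omega$, and optimize the power. This gives
\beq
\|\one(|\Phi_n|>a)\Omega\|\le Ce^{-ca^3},\qquad
\|\one(|\Pi_n|>P)\Omega\|\le Ce^{-cP^{3/2}}.
\label{upper}
\eeq
For $P\ge1$ put $a=C_6\sqrt P$ in (\ref{naz1}). If $C_6$ is large, the field term contributes at most $1/2$ to the right side. Hence
\beq
\|\one(|\Pi_n|>P)\Omega\|\ge ce^{-CP^{3/2}},
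\label{lower}
\eeq
and by monotonicity this extends to $P<1$. Vectors in the range of $J$ have $|\Pi_n|\le P$, so $\Delta\ge ce^{-CP^{3/2}}$. On the symmetric grid $P=\sqrt{\pi M/2}$, which proves the second statement. The first follows whenever $P\le C_7M^{2/3}$, for any fixed $C_7$.

Suppose that $P>C_7M^{2/3}$, and let $h=JR\Omega$. One may assume $\|h\|\ge1/2$, since otherwise $\Delta\ge1/2$. As a function of the momentum of mode $n$ in $[-P,P]$, $h$ is a trigonometric polynomial of period $2P$ with $M$ terms. The region $|\Pi_n|>P/2$ is half of a period. By (\ref{naz3}) and (\ref{upper}),
\[
\tfrac12e^{-C_5M}\le\|\one(|\Pi_n|>P/2)h\|\le\Delta+Ce^{-c(C_7/2)^{3/2}M}.
\]
For large $C_7$ this gives $\Delta\ge\frac14e^{-C_5M}$. $\square$

Equation (\ref{lower}) also shows that the exponent $1/3$ in Lemma 1 cannot be lowered.

\head{Proof of Theorem 3(b).} Let $a=(c_0E)^{1/4}$ with $c_0$ small. It is enough to consider $a\ge2$. On the span of the first $\lfloor2a^3/\pi\rfloor$ Dirichlet modes of $[-a,a]$, one has $\Pi^2+\Phi^4\le2a^4$. If $M$ is smaller than this dimension, the span contains a unit vector $\chi$ with $R\chi=0$.

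Trace out one mode of $\Omega$ and replace it by $\chi$. By Lemma 2 and locality, the mean energy rises by at most $Ca^4\le E/16$. Some pure component $\xi=\chi\otimes\zeta$ of this mixed state therefore has $\langle H-E_0\rangle\le E/16$. The part of $\xi$ orthogonal to ${\cal H}_E$ has norm at most $1/4$. Since $R\xi=0$, the normalized projection $\xi'$ of $\xi$ on ${\cal H}_E$ satisfies $\|R\xi'\|\le1/\sqrt{15}$. For $\psi=e^{iHt}\xi'$ this gives $\Delta\ge\sqrt{14/15}$, a contradiction. $\square$

\head{Proof of Theorem 3(c).} Here $\Omega$ is a product of identical one-mode states. By (a), each is at a distance $\delta_1\ge ce^{-CM}$ from the range of the one-mode $J$. Then $\delta^2\ge1-(1-\delta_1^2)^F\ge1-e^{-F\delta_1^2}$. For $\delta\le1/2$ this implies $F\delta_1^2\le2\delta^2$, and taking logarithms gives the claim. $\square$

\section{Qubits}
\label{sec:qubits}

Take $M=2^{n_q}$. For states in ${\cal H}_E$, equation (\ref{choice}) is satisfied with
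\beq
n_q=\log_2\big(E^{3/4}+{\cal L}\big)+O(1)
\eeq
qubits per mode. In the regime of (\ref{theta}), no discrete Weyl grid can save more than a bounded number of qubits per mode.

One step $\tilde S(\tau)$ consists of $O(F)$ Fourier transforms on $n_q$ qubits and $O(F)$ diagonal phases. Each phase is a polynomial of degree at most four in $O(n_q)$ bits, so it is a product of $O(n_q^4)$ controlled phases on at most four qubits. The path integral is therefore a circuit of $O(FNn_q^4)$ one- and two-qubit gates, with $N$ given by (\ref{choice}). The preparation of $R\psi$ is not included in this count.

For the lattice theory at fixed $\nu$ and $t\ge1$, the count is
\[
O\big(Ft^{1+d/4}\,(Ft^{1+d}/\delta)^{1/p}\,n_q^4\big),
\]
where $p$ is any fixed order. The bound of \cite{lemm} is $Ft^9$ times a power of a logarithm. For large $p$ the present bound has a much lower power of $t$, while that of \cite{lemm} has the better dependence on $F/\delta$ and holds in every dimension.

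\section{Summary and conclusion}

The complex probability path integral in the discrete Weyl representation converges to the dynamics of local, stable quartic field theories, with the error bound (\ref{main}). The number of field values and the number of time steps can be chosen independently. For states of bounded energy above the vacuum, the number of field values is logarithmic in the volume, the time and the inverse error. Its dependence on energy, volume and error is optimal among discrete Weyl grids. The optimum is reached by changing the field spacing from order $M^{-1/2}$ to order $M^{-2/3}$, which leaves the algebra, the factorization of the complex probability and exact unitarity intact.

For states of finite energy density in up to three dimensions, the number of field values grows like the $3/2$ power of the same logarithm, plus a power of the time. This covers the wavelet Hamiltonian and the Gaussian initial states of \cite{polyzou} with any number of modes.

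The exponents in Theorem 2 and the number of time steps are not claimed to be optimal. The constants depend on the spatial resolution through $g$ and $\lambda_0$, so the removal of the ultraviolet cutoff is a separate problem.

\appendix

\section{The energy current}
\label{app:current}

This appendix proves Lemma 3. The weights (\ref{weights}) satisfy $|u_m-u_n|\le u_mu_n|m-n|/L$. Weights at a bounded distance are therefore comparable, and
\beq
|\omega_\alpha-u_n^4|\le Cu_n^5/L\qquad\text{if $c_\alpha\ne0$ and mode $n$ occurs in $\phi^\alpha$.}
\label{slow}
\eeq
Condition (i) of Lemma 1 follows from (\ref{Vbounds}). For condition (ii),
\beq
[Q,\hat\Phi_n]=-iu_n^3\hat\Pi_n,\qquad
[Q,\hat\Pi_n]=iu_n^2\sum_\alpha c_\alpha\omega_\alpha\,\partial_n\Phi^\alpha .
\label{letters}
\eeq
In the rescaled letters, both right sides have size at most $Cu_n^3$ and involve only modes within a distance $\ell$ of $n$. So Lemma 1 applies.

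\head{The first commutator.} Put $\dot q=i[H,q]$. A direct calculation gives
\beq
\Lambda\dot q=\tfrac12\sum_n(\hat\Pi_nf_n+f_n\hat\Pi_n),\qquad
f_n=u_n^{-2}\sum_\alpha c_\alpha(\omega_\alpha-u_n^4)\,\partial_n\Phi^\alpha .
\label{qdot}
\eeq
Monomials in a single mode drop out. Let $Y=\Lambda+\sum_n\hat\Phi_n^4$. By (\ref{slow}),
\[
\sum_nf_n^2\le CL^{-2}\sum_n(u_n^6+\hat\Phi_n^6)\le CL^{-2}Y^{3/2}.
\]
For bilinear coupling this improves to
\[
\sum_nf_n^2\le CL^{-2}\sum_nu_n^4\hat\Phi_n^2\le CL^{d/2-2}Y^{1/2}.
\]
Since $Y\ge\Lambda$, in both cases $\sum_nf_n^2\le C\gamma^2Y^2/\Lambda$.

By (\ref{Vbounds}), $V\ge cY$. An integration by parts then gives
\[
\operatorname{Re}\langle Y\xi|Q\xi\rangle\ge c\|Y\xi\|^2-3\sum_nu_n^6\|\hat\Phi_n\xi\|^2
\ge c\|Y\xi\|^2-3\|Y\xi\|\,\|\xi\| ,
\]
so $\|Y\xi\|\le C\|Q\xi\|$. It follows that $\sum_n\|f_n\xi\|^2\le C\gamma^2\Lambda\|q\xi\|^2$. Also $\sum_n\|\hat\Pi_n\xi\|^2\le2\Lambda\|q\xi\|^2$. The Cauchy--Schwarz inequality in (\ref{qdot}) now yields
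\beq
\|q^{-1}\dot q\,q^{-1}\|\le C\gamma .
\label{first}
\eeq

\head{Moving powers of $Q$ through a word.} Let $A$ be a word in the rescaled letters with $|A|\le7$. Let $j_*=\lfloor c\Lambda^{3/4}\rfloor$ with $c$ small, and write $\ad_QA=[Q,A]$. For integers $0\le j\le j_*$,
\[
Q^jAQ^{-j-2}=\sum_{m=0}^j\binom jm(\ad_Q^mA)\,Q^{-m-2}.
\]
The combination $\ad_Q^mA$ has size at most $C^mm!$ and weight at most $7+m$, which is at most $\Lambda^{3/4}$ when $C_1$ is large. For each of its words $A'$, apply Lemma 1 on the intervals $2^l\Lambda\le Q<2^{l+1}\Lambda$:
\[
\|A'Q^{-m-2}\|\le\sum_{l\ge0}(C2^l\Lambda)^{(7+m)/4}(2^l\Lambda)^{-m-2}\le C^{m+1}\Lambda^{-3m/4}.
\]
For small enough $c$ this gives
\beq
\|Q^jAQ^{-j-2}\|\le C\sum_{m\ge0}\big(Cj\Lambda^{-3/4}\big)^m\le C .
\label{move}
\eeq

The $n$-th term in (\ref{qdot}) has bounded size and weight at most 5. By (\ref{letters}), two commutators with $Q$ give it size at most $Cu_n^6$ and weight at most 7. Since $\sum_nu_n^6\le\Lambda$, the operator $\ad_q^2\dot q=\Lambda^{-3}\ad_Q^2(\Lambda\dot q)$ has size at most $C\Lambda^{-2}$. Equation (\ref{move}) then gives
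\beq
\|q^j(\ad_q^2\dot q)\,q^{-j-2}\|\le C,\qquad0\le j\le j_* .
\label{second}
\eeq

\head{Interpolation.} Define $D(z)=q^z\dot q\,q^{-z-3}$. By (\ref{first}), $\|D(-2)\|$ and $\|D(-1)\|$ are at most $C\gamma$. The second difference is
\[
D(j+2)-2D(j+1)+D(j)=q^j(\ad_q^2\dot q)\,q^{-j-5}.
\]
By (\ref{second}) and $q\ge1$, its norm is at most $C$ for $-2\le j\le j_*$. Hence $\|D(j_*)\|\le C\Lambda^{3/2}$. Since $1\le L\le\Lambda$, one has $\gamma\ge\Lambda^{-5/4}$, and so $\|D(j_*)\|\le C\gamma\Lambda^3$.

Matrix elements of $D(z)$ between finite combinations of eigenvectors of $q$ are entire and bounded on vertical strips. The norm of $D(z)$ depends only on $\operatorname{Re}z$. For large $C_1$, $k\le\sqrt\Lambda\le j_*$. The three lines theorem therefore gives, for $-1\le j\le k$,
\[
\|D(j)\|\le C\gamma\,\Lambda^{3(j+1)/(j_*+1)}\le C\gamma\exp\big(C\Lambda^{-1/4}\log\Lambda\big)\le C\gamma .
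\]
The identity $D(j)^\dagger=D(-j-3)$ extends this bound to all integers $-k-3\le j\le k$. Finally,
\[
q^{-k-1}\,i[H,q^{2k}]\,q^{-k-1}=\sum_{j=-k-1}^{k-2}D(j)
\]
has norm at most $Ck\gamma$, which is (\ref{current}). $\square$

\section{Sampling and the finite Fourier transform}
\label{app:sampling}

This appendix proves Lemma 4. Consider one mode first, and let $\xi$ be a Schwartz function with values in a Hilbert space. Write $\hat\xi$ for its unitary Fourier transform. Put $x=\Phi/X$ and $y=\Pi/P$. The discrete operators $\tilde x=\tilde\Phi/X$ and $\tilde y=\tilde\Pi/P$ have norm at most one. Define
\[
{\cal T}(\xi)=\|x^r\xi\|+\|yx^r\xi\|+\|y^r\xi\|+\|xy^r\xi\| .
\]
Define the periodized sample $Z\xi$ by the first of the following equations. The second then follows from the Poisson summation formula:
\beq
\langle j|Z\xi\rangle=\sqrt\epsilon\sum_{m\in\mathbb Z}\xi(j\epsilon+2mX),\qquad
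\langle\bar k|Z\xi\rangle=\sqrt\eta\sum_{m\in\mathbb Z}\hat\xi(k\eta+2mP).
\label{poisson}
\eeq
Let $\xi_m$ be the vector with components $\sqrt\epsilon\,\xi(j\epsilon+2mX)$, $j\in I_M$. The fundamental theorem of calculus on each grid interval gives, for any Schwartz function $h$,
\[
\Big(\epsilon\sum_{j\in\mathbb Z}\|h(j\epsilon)\|^2\Big)^{1/2}\le\|h\|+\epsilon\|h'\|=\|h\|+\pi\|yh\| .
\]
Take $h=x^r\xi$. Since $|j\epsilon+2mX|\ge|m|X$, it follows that $\|\xi_m\|\le\pi|m|^{-r}{\cal T}(\xi)$ for $m\ne0$. Now $Z\xi=\sum_m\xi_m$ and $(Zx-\tilde xZ)\xi=\sum_m2m\,\xi_m$. The same argument applies to the second equation in (\ref{poisson}). Therefore
\beq
\|Z\xi-\xi_0\|+\|(Zx-\tilde xZ)\xi\|+\|(Zy-\tilde yZ)\xi\|\le C{\cal T}(\xi).
\label{Z}
\eeq

The sample $\sqrt\epsilon\,\xi(j\epsilon)$ equals $(2P)^{-1/2}\int e^{ij\epsilon z}\hat\xi(z)\,dz$. The coefficient $\langle e_j|\xi\rangle$ is the same integral restricted to $[-P,P]$. Apply Parseval's identity on each interval $2mP+[-P,P]$ with $m\ne0$. It shows that the two sequences differ in $\ell^2(\mathbb Z)$ by at most $\sum_{m\ne0}|m|^{-r}\|y^r\xi\|$. The indices $j\in I_M$ give $\|R\xi-\xi_0\|\le C{\cal T}(\xi)$. The remaining indices, with the bound on $\|\xi_m\|$, give
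\beq
\|(1-JR)\xi\|^2=\|\one(|y|>1)\xi\|^2+\sum_{j\notin I_M}\|\langle e_j|\xi\rangle\|^2\le C{\cal T}(\xi)^2 .
\label{JR}
\eeq
Replacing $Z$ by $R$ in (\ref{Z}) gives
\beq
\|(\tilde xR-Rx)\xi\|\le C[{\cal T}(\xi)+{\cal T}(x\xi)],\qquad
\|(\tilde yR-Ry)\xi\|\le C[{\cal T}(\xi)+{\cal T}(y\xi)].
\label{inter}
\eeq
All of these constants are absolute.

For $F$ modes, (\ref{inter}) holds for each $x_n$ and $y_n$ with the same constant, because the other tensor factors of $R$ are contractions. Each monomial in $T$ or $W$ is a product of at most four of the operators $x_n,y_n$, with a coefficient bounded by $C(X^4+P^2)\le C\kappa^8$. Move $R$ through such a product one factor at a time. By (\ref{inter}), the resulting error is bounded by $C\kappa^8$ times the largest norm obtained by applying between $r$ and $r+5$ factors $x_n,y_n$ to $\xi$.

Each such product is a word $A$ with $r\le|A|\le2r+10$, divided by at least $\kappa^{|A|}$. Its norm on $\xi$ is at most $(\rho/\kappa)^r$. There are at most $CF$ monomials, so the total error is at most
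\[
CF\kappa^8(\rho/\kappa)^r\le CF\rho^8e^{-r}.
\]
The one-mode projections $J_nR_n$ commute. Hence $\|(1-JR)\xi\|\le\sum_n\|(1-J_nR_n)\xi\|$, and (\ref{JR}) bounds this sum in the same way. $\square$

\section{The wavelet Hamiltonian}
\label{app:wavelet}

At a fixed resolution the truncated field is $\phi(\mathbf x)=\sum_n\phi_ns_n(\mathbf x)$. The $s_n$ are integer translates of a product of Daubechies scaling functions. For the choice made in \cite{polyzou} they are orthonormal, continuously differentiable, and supported in cubes of side 5. The potential is
\[
W=\int\Big(\tfrac12|\nabla\phi|^2+\tfrac12m^2\phi^2+\lambda\phi^4\Big)d\mathbf x,\qquad\lambda>0 .
\]
Locality holds with $\ell=4$, and the coefficients are bounded by translation invariance. Since $\phi_n=\int s_n\phi$, two applications of the Cauchy--Schwarz inequality give
\[
\phi_n^4\le\Big(\int_{\operatorname{supp}s_n}\phi^2\Big)^2\le5^d\int_{\operatorname{supp}s_n}\phi^4 .
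\]
Almost every point lies in at most $5^d$ of the supports. Summing over $n$ proves stability with $\lambda_0=\lambda/25^d$, even though some of the individual quartic coefficients are negative.

\end{document}
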